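\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{The Viterbo--Maslov Index\\ and Coincidences of Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\RP}{{\mathbb{R}\mathrm{P}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\w}{{\mathrm w}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\i}{{\mathbf i}}
\newcommand{\tu}{{\tilde u}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\tx}{{\tilde x}}
\newcommand{\ty}{{\tilde y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

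\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Robbin and Salamon for the
Viterbo--Maslov index of a smooth strip in an oriented surface.
The strip is displaced along a vector field, and its coincidences with
the displaced copy are counted before and after a translation.
The argument is the same for every surface.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an oriented surface $\Sigma$ and two oriented smooth curves
$\alpha,\beta\subset\Sigma$, all three without boundary.
The curves are required to be submanifolds, to be closed subsets,
and to meet transversally. Nothing is required to be compact or connected.
Write $\D\subset\C$ for the closed upper half of the unit disc.
Given two points $x,y\in\alpha\cap\beta$, possibly equal, let $\cD(x,y)$
be the set of smooth maps $u:\D\to\Sigma$ with
$$
u(\D\cap\R)\subset\alpha,\qquad u(\D\cap S^1)\subset\beta,\qquad
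u(-1)=x,\qquad u(1)=y.
$$
Such a map has a Viterbo--Maslov index $\mu(u)$, and it has a degree
$\w(z)$ over each point $z\notin\alpha\cup\beta$.
Let $m_x$ and $m_y$ be obtained by adding these degrees over the four
quadrants at $x$ and at $y$, respectively.
Robbin and Salamon~\cite[Theorem~3.4]{RS} proved that
\begin{equation}\label{eq:main}
\mu(u)=\frac{m_x+m_y}{2}.
\end{equation}
We give a new proof of this formula (Theorem~\ref{thm:main}).
Regard $u$ as a strip and move it slightly by the flow of a vector field
transverse to both curves. The two copies then coincide at the zeros of
the vector field. If one copy is translated past the other, they coincide
instead where one of them covers an endpoint of the other.
Equating the two counts, and summing over the four choices of sides of
$\alpha$ and $\beta$, gives~\eqref{eq:main}.
The only tool is the homotopy invariance of intersection numbers.

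The proof in~\cite{RS}, which also forms Part~I of the memoir~\cite{DRS},
starts from a classification of strips up to homotopy.
It treats the plane by induction on the number of crossings, and the
sphere by reduction to the plane. For the other surfaces it establishes a
cancellation formula in the universal cover, by a case analysis that uses
an isotopy theorem of Epstein~\cite{EPSTEIN}.
None of these steps is needed here, and the cancellation formula comes out
as a byproduct (Proposition~\ref{prop:cancel}).

For a Heegaard diagram of genus one, equation~\eqref{eq:main} also follows
from the index formulas of Rasmussen~\cite[Theorem~9.1]{RASMUSSEN} and
Lipshitz~\cite{LIPSHITZ,ERRATA} for discs in symmetric products, which we
do not reprove. Lipshitz represents a positive domain by a branched
surface that is holomorphic near its boundary.
Krutowski~\cite{KRUTOWSKI} has another proof of Lipshitz's formula, by
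finger moves, stabilizations, and a decomposition into bigons and rectangles.

The closest antecedent of our argument is the proof
of~\cite[Proposition~4.2]{LIPSHITZ}. The idea of comparing the
intersections of a curve with its small and large translates is taken from
there. Averaging over four displacements of the boundary is a device of
Sarkar~\cite[Theorem~3.1]{SARKAR}. Flows and intersections with the
diagonal are used by Burman and Polyak~\cite{BP} to extend Whitney's formula
to surfaces, and the underlying deformation resembles the one in Hopf's
proof of the Umlaufsatz~\cite{HOPF}.
What we add is the observation that a transverse flow removes all
coincidences from the boundary. The translation argument then applies
directly to an arbitrary smooth map, and the index is recovered by
multiplying two of the vector fields as complex numbers.

\section{Degrees and Coincidences}\label{sec:DC}

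From now on an element $u\in\cD(x,y)$ is fixed. The compact sets
$$
A:=u(\D\cap\R)\subset\alpha,\qquad B:=u(\D\cap S^1)\subset\beta
$$
both contain $x$ and $y$.

\begin{definition}[{\bf Traces}]\label{def:trace}\rm
For $z\in\Sigma\setminus(A\cup B)$ put $\w(z):=\deg(u,z)$.
This is a locally constant function, equal at a regular value to the number
of preimages counted with signs. Following~\cite{RS}, we call
$(x,y,\w|_{\Sigma\setminus(\alpha\cup\beta)})$ the {\bf trace} of $u$.
Near a point $z\in\alpha\cap\beta$ the two curves cut $\Sigma$ into four
quadrants, on each of which $\w$ is constant. The {\bf multiplicity}
$m_z=m_z(u)$ is the sum of these four constants.
\end{definition}

\begin{definition}[{\bf Coincidences}]\label{def:I}\rm
Let $R\subset\R^2$ be a compact rectangle and let $f,f':R\to\Sigma$ be
smooth maps that agree at no point of $\p R$.
Their {\bf coincidence number} $I(f,f';R)$ is the oriented intersection
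number of $(f,f'):R\to\Sigma\times\Sigma$ with the diagonal.
Thus, after a small perturbation, there are finitely many points $q$
with $f(q)=f'(q)$, and at each of them
$$
df(q)-df'(q):\R^2\to T_{f(q)}\Sigma
$$
is an isomorphism. The point counts $+1$ if this isomorphism preserves
orientation and $-1$ otherwise.
\end{definition}

\begin{remark}\label{rmk:I}\rm
We use four standard facts; see~\cite[Chapter~3]{GP}.
The corners of $R$ play no role in them, because the coincidences stay in
a compact subset of the interior.

\smallskip\noindent{\bf (i)}
The number $I(f,f';R)$ is unchanged by a homotopy of the pair during which
no coincidence occurs on $\p R$.

\smallskip\noindent{\bf (ii)}
It is additive when $R$ is cut into two rectangles along a segment free of
coincidences.

\smallskip\noindent{\bf (iii)}
For a constant map $z$ we have $I(f,z;R)=I(z,f;R)=\deg(f,z)$.
(There is no sign because $-\id$ preserves the orientation of a plane.)

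\smallskip\noindent{\bf (iv)}
If $\zeta:R\to\C$ does not vanish on $\p R$, then the algebraic number of
its zeros is its winding number along $\p R$.
\end{remark}

To be able to translate $u$, we reparametrize it as a strip.
Choose a smooth function $\rho:\R\to[0,\pi]$ with $\rho=0$ on $(-\infty,0]$,
$\rho'>0$ on $(0,1)$, and $\rho=\pi$ on $[1,\infty)$. Define
$$
\psi(s,t):=-\cos\rho(s)+\i t\sin\rho(s),\qquad
v:=u\circ\psi:\R\times[0,1]\to\Sigma.
$$
Then
\begin{equation}\label{eq:strip}
v(s,0)\in A,\qquad v(s,1)\in B,\qquad
v(s,t)=\left\{\begin{array}{ll}
x,&\mbox{if }s\le0,\\
y,&\mbox{if }s\ge1.
\end{array}\right.
\end{equation}
Let $Q:=[0,1]^2$. The map $\psi$ restricts to an orientation preserving
diffeomorphism between the interiors of $Q$ and $\D$, and it takes $\p Q$
once around $\p\D$ in the positive direction.
In particular $\deg(v|_Q,z)=\w(z)$ for $z\notin A\cup B$.

\section{The Maslov Index}\label{sec:M}

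\begin{definition}\label{def:maslov}\rm
Let $\Phi(z):\C\to T_{u(z)}\Sigma$, $z\in\D$, be a real linear
trivialization of $u^*T\Sigma$ compatible with the orientations.
It turns the positive tangent directions of $\alpha$ and $\beta$ along the
boundary of $u$ into unit vectors
$$
a:\D\cap\R\to S^1,\qquad b:\D\cap S^1\to S^1.
$$
Form a loop of lines in $\C$ as follows. Follow $\R a$ from $-1$ to $1$,
rotate counterclockwise until $\R b(1)$ is reached, follow $\R b$ back
to $-1$, and rotate clockwise until $\R a(-1)$ is reached.
The degree of this loop in $\RP^1$ is the
{\bf Viterbo--Maslov index} $\mu(u)$;
see~\cite{VITERBO} and~\cite[Definition~3.1]{RS}.
Any two choices of $\Phi$ are homotopic, because $\D$ is contractible and
$\GL^+(2,\R)$ is connected, and so they give the same integer.
\end{definition}

\begin{theorem}[{\bf Robbin--Salamon}]\label{thm:main}
For all $x,y\in\alpha\cap\beta$ and all $u\in\cD(x,y)$,
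$$
\mu(u)=\frac{m_x(u)+m_y(u)}{2}.
$$
In particular, the index depends only on the trace of $u$.
\end{theorem}

Both sides will be expressed through the following winding numbers.
We do this for the left side now and for the right side in
Section~\ref{sec:T}.

\begin{definition}\label{def:e}\rm
A compactly supported smooth vector field $X$ on $\Sigma$ is called
{\bf transverse} if it is transverse to $\alpha$ at every point of $A$ and
to $\beta$ at every point of $B$. Its {\bf Euler number} $e(X)$ is the
winding number along $\p\D$ of the function $\Phi^{-1}X(u):\D\to\C$.
Like $\mu(u)$, it does not depend on $\Phi$.
\end{definition}

A vector points to the {\bf left} of an oriented curve if a positive
tangent vector followed by that vector is a positive basis, and to the
{\bf right} if its negative points to the left.

\begin{lemma}[{\bf Product Formula}]\label{le:product}
There are transverse vector fields $X$ and $Y$ with the following properties.

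\smallskip\noindent{\bf (a)}
Along $A$, both $X$ and $Y$ point to the left of $\alpha$.

\smallskip\noindent{\bf (b)}
Along $B$, the field $X$ points to the left of $\beta$ and $Y$ to the right.

\smallskip\noindent
Every such pair satisfies $\mu(u)=e(X)+e(Y)$.
\end{lemma}

\begin{proof}
At any point the conditions confine each field to the intersection of at
most two open half planes, with distinct boundary lines. This set is
nonempty and convex. Since the conditions are open and $A,B$ are closed,
they can be met near every point. Patch the local solutions by a partition
of unity, and multiply by a compactly supported function equal to one on
$A\cup B$. This yields $X$ and $Y$.

As $\GL^+(2,\R)$ is connected, we may prescribe $\Phi$ at the two corners
of $\D$, and we do so in such a way that $a$ and $b$ are perpendicular
there. Then
$$
\ell:=\left\{\begin{array}{rl}
-a^2&\mbox{on }\D\cap\R,\\
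b^2&\mbox{on }\D\cap S^1,
\end{array}\right.
$$
is a continuous map $\p\D\to S^1$. Identify $\RP^1$ with $S^1$ by squaring
unit vectors. The two rotations in Definition~\ref{def:maslov} are right
angles in opposite directions, so their contributions cancel.
Hence $\mu(u)$ is the winding number of $\ell$.

Put $\xi:=\Phi^{-1}X(u)$ and $\eta:=\Phi^{-1}Y(u)$.
On $\D\cap\R$ both $\xi/a$ and $\eta/a$ have arguments in $(0,\pi)$,
so $\xi\eta/a^2$ has an argument in $(0,2\pi)$.
On $\D\cap S^1$ the arguments of $\xi/b$ and $\eta/b$ lie in $(0,\pi)$ and
$(-\pi,0)$, so $\xi\eta/b^2$ has an argument in $(-\pi,\pi)$.
Thus $\xi\eta/\ell$ avoids $(-\infty,0]$ on all of $\p\D$, and its winding
number $e(X)+e(Y)-\mu(u)$ is zero. Lemma~\ref{le:product} is proved.
\end{proof}

\section{The Translation Argument}\label{sec:T}

\begin{proposition}\label{prop:e}
Let $X$ be a transverse vector field with flow $\phi_\eps$.
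For all sufficiently small $\eps\ne0$, of either sign,
\begin{equation}\label{eq:e}
e(X)=\w(\phi_\eps(x))+\w(\phi_{-\eps}(y)).
\end{equation}
\end{proposition}

The next two lemmas show that each side equals $I(\phi_\eps\circ v,v;Q)$.

\begin{lemma}[{\bf Translation}]\label{le:translation}
Let $\phi$ be an orientation preserving diffeomorphism of $\Sigma$ such that
\begin{equation}\label{eq:disjoint}
\phi(A)\cap A=\emptyset,\qquad \phi(B)\cap B=\emptyset.
\end{equation}
Then $I(\phi\circ v,v;Q)=\w(\phi(x))+\w(\phi^{-1}(y))$.
\end{lemma}

\begin{proof}
Since $x,y\in A\cap B$, the points $\phi(x)$ and $\phi^{-1}(y)$ lie outside
$A\cup B$, so the right side is defined. Let $Q':=[1,2]\times[0,1]$ and
$R:=Q\cup Q'$, and consider the maps
$$
f_r:R\to\Sigma,\qquad f_r(s,t):=\phi(v(s-r,t)),\qquad 0\le r\le1.
$$
By~\eqref{eq:strip}, the pair $(f_r,v)$ sends the lower edge of $R$ into
$\phi(A)\times A$, the upper edge into $\phi(B)\times B$, the left edge to
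$(\phi(x),x)$, and the right edge to $(\phi(y),y)$.
By~\eqref{eq:disjoint} all of these miss the diagonal. Hence
$$
I(f_0,v;R)=I(f_1,v;R).
$$
On $Q'$ the pair $(f_0,v)$ has the constant value $(\phi(y),y)$, so the left
side is $I(\phi\circ v,v;Q)$. To compute the right side, note that
$f_1\equiv\phi(x)$ on $Q$, that $v\equiv y$ on $Q'$, and that $\phi(x)\ne y$.
Parts~(ii) and~(iii) of Remark~\ref{rmk:I} give
$$
I(f_1,v;R)=\deg(v|_Q,\phi(x))+\deg(\phi\circ v|_Q,y)
=\w(\phi(x))+\w(\phi^{-1}(y)).
$$
Lemma~\ref{le:translation} is proved.
\end{proof}

\begin{lemma}[{\bf Small Displacement}]\label{le:small}
Let $X$ and $\phi_\eps$ be as in Proposition~\ref{prop:e}.
For all sufficiently small $\eps\ne0$ the map $\phi_\eps$
satisfies~\eqref{eq:disjoint}, and $I(\phi_\eps\circ v,v;Q)=e(X)$.
\end{lemma}

\begin{proof}
Near each point of $A$ the curve $\alpha$ is the zero set of a function
that increases strictly along the flow. As $A$ is compact, it follows that
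$\phi_\eps(A)\cap\alpha=\emptyset$ for small $\eps\ne0$.
In the same way $\phi_\eps(B)\cap\beta=\emptyset$.

Choose a Riemannian metric on $\Sigma$ and put $\Psi:=\Phi\circ\psi$.
Since $Q$ is compact, for small $\eps\ne0$ we can use normal coordinates
centered at $v(q)$ to write
$$
\phi_\eps(v(q))=\exp_{v(q)}\bigl(\eps\,\Psi(q)\zeta_\eps(q)\bigr),
\qquad q\in Q.
$$
The functions $\zeta_\eps:Q\to\C$ are smooth and converge uniformly to
$\Psi^{-1}X(v)$ as $\eps\to0$. The limit does not vanish on $\p Q$ and has
winding number $e(X)$ there, so the same holds for $\zeta_\eps$ when $\eps$
is small.

Fix such an $\eps$. Subtract a small regular value from $\zeta_\eps$ to
obtain a function $\zeta$ with nondegenerate zeros, and put
$f:=\exp_v(\eps\,\Psi\zeta)$. This perturbation changes neither the winding
number nor the coincidence number. The maps $f$ and $v$ coincide exactly at
the zeros of $\zeta$, and there
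$$
df-dv=\eps\,\Psi\,d\zeta.
$$
Multiplication by $\eps$ preserves the orientation of a plane, whatever the
sign of $\eps$. So $I(f,v;Q)$ is the algebraic number of zeros of $\zeta$,
which is $e(X)$ by Remark~\ref{rmk:I}~(iv). Lemma~\ref{le:small} is proved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:e}]
Apply Lemma~\ref{le:translation} to $\phi=\phi_\eps$ and compare with
Lemma~\ref{le:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ and $Y$ from Lemma~\ref{le:product}, denote their flows by
$\phi^X$ and $\phi^Y$, and let $\eps>0$ be small.
At each of the points $x$ and $y$, the vectors $X,-X,Y,-Y$ realize the four
possible choices of a side of $\alpha$ and a side of $\beta$.
Therefore the four maps
\begin{equation}\label{eq:four}
\phi^X_\eps,\qquad\phi^X_{-\eps},\qquad\phi^Y_\eps,\qquad\phi^Y_{-\eps}
\end{equation}
move $x$ into the four quadrants at $x$, one in each, and their inverses do
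the same for $y$. Adding the four corresponding instances of~\eqref{eq:e}
and using Lemma~\ref{le:product}, we obtain
$$
m_x+m_y=2e(X)+2e(Y)=2\mu(u).
$$
Theorem~\ref{thm:main} is proved.
\end{proof}

\begin{example}\label{ex:disc}\rm
Let $u$ be the inclusion of $\D$ into $\Sigma=\C$, with $\alpha=\R$ and
$\beta=S^1$ in their usual orientations. Near $\D$ one can take
$X(z)=\i/2-z$ and $Y(z)=\i/2+z$. Then $e(X)=1$ and $e(Y)=0$, so $\mu(u)=1$.
Of the maps~\eqref{eq:four}, only the first moves $x=-1$ or $y=1$ into $\D$,
and it moves both. Thus $m_x=m_y=1$.
\end{example}

\section{Covering Spaces}\label{sec:C}

The cancellation formula~\cite[Proposition~5.1]{RS} was not used above.
It is the case of Lemma~\ref{le:translation} in which there are no
coincidences at all.

\begin{proposition}\label{prop:cancel}
Let $\pi:\tilde\Sigma\to\Sigma$ be a connected covering space, equipped with
the curves $\pi^{-1}(\alpha)$ and $\pi^{-1}(\beta)$ and the lifted
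orientations. Let $\tu\in\cD(\tx,\ty)$ be a lift of $u$.
Then every deck transformation $g\ne\id$ satisfies
$$
m_{g\tx}(\tu)+m_{g^{-1}\ty}(\tu)=0.
$$
\end{proposition}

\begin{proof}
Let $\tv$ and $\tilde\w$ be the strip and the degree function of $\tu$.
Let $\phi$ be one of the maps~\eqref{eq:four} and let $\tilde\phi$ be the
corresponding map of the lifted flow, which commutes with $g$.
The diffeomorphism $g\circ\tilde\phi$ covers $\phi$, so it preserves
orientation and satisfies~\eqref{eq:disjoint} for $\tu$.
Since $g$ has no fixed points, $g\circ\tilde\phi$ has none in the compact
set $\tu(\D)$ when $\eps$ is small. By Lemma~\ref{le:translation},
$$
0=I(g\circ\tilde\phi\circ\tv,\tv;Q)
=\tilde\w\bigl(\tilde\phi(g\tx)\bigr)
+\tilde\w\bigl(\tilde\phi^{-1}(g^{-1}\ty)\bigr).
$$
Summing over the four choices of $\phi$ gives Proposition~\ref{prop:cancel}.
\end{proof}

\end{document}
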